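\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{The Entropy of Isometries of \\ Simply Connected Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It follows from Gromov's theory of rigid geometric structures that an isometry of a closed, simply connected, real analytic pseudo-Riemannian manifold has zero entropy. We show that this is false for $C^\infty$ metrics. The manifold $\SU(2)^9$ carries a geodesically complete smooth metric of index four with an isometry $f$ such that
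\[
h(f)\geq h_{\mathrm{vol}}(f)>0 .
\]
More generally, every Killing flow on a closed, stably almost complex and time-orientable pseudo-Riemannian manifold extends to a Killing flow on a closed simply connected one. For affine connections no hypothesis is needed: every affine transformation of a closed manifold extends to one of a closed simply connected manifold. The proofs replace the given flow, along a transverse parameter, by a twist of tori over a simply connected base.
\end{abstract}

\noindent \textit{AMS 2020 subject classification}: Primary: 53C50, 37B40; Secondary: 53C24, 53B05, 37C10.

\noindent \textit{Key words:} Topological entropy, Killing fields, rigid geometric structures.

\section{Introduction}

Unlike their Riemannian counterparts, isometries of closed pseudo-Riemannian manifolds can be chaotic. For example, the automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of the torus preserves a flat Lorentz metric. As a second example, if $\Gamma$ is a cocompact lattice, the diagonal flow on $\Gamma\backslash\SL(2,\R)$ preserves the metric defined by the Killing form. Both systems have positive entropy, and both manifolds have infinite fundamental group.

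For real analytic metrics, this is no accident. In \cite{gromov}, Gromov proved that if $M$ is closed, simply connected and analytic, then its isometry group is a compact extension of a connected abelian group, its orbits are locally closed, and its stabilizers have finitely many components (see also \cite{dambra-gromov}). It follows that
\begin{equation}\label{eq-zero}
h(f)=0\qquad\mbox{for every isometry $f$ of $M$,}
\end{equation}
where $h$ is the topological entropy (see Proposition \ref{prop-analytic}). D'Ambra \cite{dambra} proved that in the Lorentz case the isometry group is even compact. She also found an analytic metric of index two on $\SU(2)^3$ whose isometry group is not compact, and Baues, Globke and Zeghib \cite{bgz} found homogeneous simply connected examples of higher index. By \eqref{eq-zero}, none of these examples has positive entropy. Further results relating isometric dynamics to the fundamental group were obtained by Fisher and Zimmer \cite{fisher-zimmer} and by An \cite{an}, again under the hypothesis of analyticity.

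This hypothesis is used to extend local Killing fields over the universal covering, and it is a long-standing problem to decide which of the conclusions survive without it. The problem is discussed in \cite{an} for Gromov's representation theorem and in \cite{frances} for D'Ambra's theorem. Here we consider its dynamical form: does \eqref{eq-zero} hold for $C^\infty$ metrics, or for $C^\infty$ affine connections? We know of no earlier answer in either case.

We show that it does not. There is a geodesically complete $C^\infty$ metric of index four on $\SU(2)^9$, with a Killing field whose time-one map $f$ satisfies
\[
h(f)=1\qquad\mbox{and}\qquad h_{\mathrm{vol}}(f)>0,
\]
where $h_{\mathrm{vol}}$ is the entropy of the normalized volume (see Theorem \ref{theo-main} and Proposition \ref{prop-complete}). This is an instance of a general phenomenon. Under two mild conditions on the tangent bundle, every Killing flow on a closed manifold is the restriction of a Killing flow on a closed simply connected manifold to a totally geodesic submanifold (see Theorem \ref{theo-extension}). In particular, both examples in the first paragraph occur inside isometries of a power of $\SU(2)$, and so does every toral automorphism (see Corollary \ref{cor-homogeneous}). For connections, the two conditions can be dropped (see Theorem \ref{theo-affine}). So simple connectivity excludes no subsystem at all from the dynamics of smooth affine transformations. Our method does not decide the question for metrics of index at most three.

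There are two obstacles. The first is that a Killing field is determined by its $1$-jet at one point. Hence one cannot stop the flow on an open set and kill the fundamental group there. We get around this by stopping the flow on the given manifold $N$ while an auxiliary torus keeps rotating, with a speed that depends on a transverse parameter (see Lemma \ref{lem-inner}). Rotations of a torus with variable speed are also the source of noncompactness in the examples of \cite{dambra,bgz}. The second obstacle is that, as long as the speed has constant rank, its level sets form a fibration and their topology cannot change. So we raise the rank until the speed separates the directions of $N$, or of a suitable base of $N$, and we carry the metric through this jump (see Lemma \ref{lem-outer}). After that the base can be closed up to a simply connected manifold. Both steps use flat cut-off functions. In a different setting, flat functions play a comparable role in the integrable geodesic flows of positive entropy of Bolsinov and Taimanov \cite{bt}.

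Section \ref{preliminaries} fixes the notation and contains three elementary lemmas. The flow is stopped in Section \ref{slowing}, and the rank is raised in Section \ref{twisting}. Section \ref{fillings} provides the simply connected bases. The two extension theorems are proved in Section \ref{extension}. Section \ref{entropy} recalls the analytic case and gives the example on $\SU(2)^9$.

\section{Preliminaries on Killing fields}\label{preliminaries}

This section describes the class of metrics that we use. Manifolds are connected and everything is $C^\infty$, unless we say otherwise. A \emph{metric} is a pseudo-Riemannian metric, and its \emph{index} is the dimension of a maximal negative definite subspace. The tangent bundle of $(N,g_N)$ has an orthogonal splitting $TN=T^+N\oplus T^-N$ into a positive and a negative definite subbundle, which are unique up to isomorphism. We call $N$ \emph{time-orientable} if $T^-N$ is orientable. We call $N$ \emph{stably almost complex} if $TN\oplus\R^a$ has a complex structure for some $a$, or equivalently a nondegenerate skew form.

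The Leibniz rule for the Lie derivative gives the following criterion.

\begin{lemma}\label{lem-killing}
Let $Z_1,\ldots,Z_n$ be Killing fields of $g$ and let $f_1,\ldots,f_n$ be functions. Put $X=\sum f_iZ_i$ and $A=\sum df_i\otimes Z_i$. Then
\[
(\cL_Xg)(z,z')=g(Az,z')+g(z,Az').
\]
So $X$ is a Killing field if and only if $g(Az,z')$ is skew in $z,z'$.
\end{lemma}

Let $K=\SU(2)^m$ with a bi-invariant Riemannian metric, and let $T$ be a maximal torus, acting on $K$ by right translations. We regard its Lie algebra $\ft\simeq\R^m$ as a space of left invariant vector fields. Thus $TK=\ft\oplus\fm$, where $\fm$ is the orthogonal complement of $\ft$. It is the pull-back of the tangent bundle of $K/T$. If $P$ is a manifold and $q$ is a nondegenerate symmetric form on the vector bundle $TP\oplus\ft$ over $P$, we define a metric on $P\times K$ by
\begin{equation}
g_q=q\oplus g_\fm ,
\end{equation}
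where $g_\fm$ is the restriction of the metric of $K$ to $\fm$. The elements of $\ft$ are Killing fields of $g_q$. A map $\Omega:P\to\ft$ defines a vector field $X_\Omega$ on $P\times K$, whose flow is $(x,k)\mapsto(x,k\exp t\Omega(x))$. For this field, the endomorphism $A$ of Lemma \ref{lem-killing} is $d\Omega$ on $TP$ and zero on $\ft\oplus\fm$.

We need two ways of deforming nondegenerate forms.

\begin{lemma}\label{lem-segment}
Let $s^0,s^1$ be nondegenerate symmetric forms on a vector space $U^+\oplus U^-$. Suppose that $s^0>0$ and $s^1\geq0$ on $U^+$, and that $s^0<0$ and $s^1\leq0$ on $U^-$. Then $cs^0+(1-c)s^1$ is nondegenerate for $0\leq c\leq1$.
\end{lemma}
\begin{proof}
For $c>0$, this form is positive definite on $U^+$ and negative definite on $U^-$. Its kernel meets neither subspace, and in fact it has signature $(\dim U^+,\dim U^-)$, since the two dimensions add up to the total one.
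\end{proof}

\begin{lemma}\label{lem-constant}
Let $e'$ be a nondegenerate symmetric form on the bundle $N\times\R^d$. Suppose that a maximal negative subbundle is trivial and has codimension greater than $\dim N$. Then $e'$ is homotopic to a constant form through nondegenerate forms.
\end{lemma}
\begin{proof}
The space of nondegenerate forms of index $n$ on $\R^d$ is homotopy equivalent to the Grassmannian of $n$-planes, by the choice of a maximal negative subspace. A trivialization of the subbundle lifts the resulting map on $N$ to the Stiefel manifold of $n$-frames in $\R^d$. This manifold is $(d-n-1)$-connected, so the lift is null-homotopic.
\end{proof}

\section{Slowing down}\label{slowing}

Here we stop a Killing flow along a transverse parameter. Let $Y$ be a Killing field of a closed manifold $(N,g_N)$, with flow $\varphi_t$. Let $B=\R^{2l}$, $l\geq1$, with its standard symplectic form $\sigma_B$. From now on we write
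\[
\ft=\fb\oplus\fe ,
\]
where $\fb$ is a copy of $B$ and $\fe$ is a Euclidean space. On $TB\oplus\fb$ we have the nondegenerate form
\begin{equation}
q_B\big((u,\xi),(u',\xi')\big)=\sigma_B(\xi,u')+\sigma_B(\xi',u).
\end{equation}
Fix a radial function $\chi:B\to[0,1]$ which is equal to $1$ for $|b|\leq1$ and to $0$ for $|b|\geq2$. Fix also a nondegenerate symmetric form $e$ on $\fe$. For $z=(v,u,\xi,\varepsilon)$ in $TN\oplus TB\oplus\fb\oplus\fe$, put $\pi z=v-d\chi(\xi)Y$, and define
\begin{equation}\label{eq-inner}
q^{\mathrm{in}}(z,z')=g_N(\pi z,\pi z')+q_B\big((u,\xi),(u',\xi')\big)+e(\varepsilon,\varepsilon').
\end{equation}

\begin{lemma}\label{lem-inner}
The form $q^{\mathrm{in}}$ is nondegenerate, and it equals $g_N\oplus q_B\oplus e$ for $|b|\leq1$ and for $|b|\geq2$. The flow
\begin{equation}\label{eq-flow}
(x,b,k)\mapsto\big(\varphi_{t\chi(b)}(x),\,b,\,k\exp(tb)\big)
\end{equation}
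preserves the associated metric on $N\times B\times K$.
\end{lemma}
\begin{proof}
The form $q^{\mathrm{in}}$ is obtained from $g_N\oplus q_B\oplus e$ by the invertible substitution $v\mapsto v-d\chi(\xi)Y$, which is the identity where $d\chi=0$. Since $\varphi_t$ preserves $g_N$ and $Y$, the field $Y$ is a Killing field of $N\times B\times K$. We apply Lemma \ref{lem-killing} to the generator of \eqref{eq-flow}. Here $A$ vanishes on $\fm$, and
\[
A(v,u,\xi,\varepsilon)=(d\chi(u)Y,\,0,\,u,\,0).
\]
Hence $\pi Az=0$ and $q^{\mathrm{in}}(Az,z')=\sigma_B(u,u')$, which is skew.
\end{proof}

\section{Twisting}\label{twisting}

In this section we continue the flow \eqref{eq-flow} and its metric to a closed manifold. A \emph{filling} of $N$ consists of a submersion $p:P\to W$ between closed manifolds, a nondegenerate $2$-form $\sigma$ on $W$, not necessarily closed, and an open subset $\Sigma\times B$ of $W$, with $\Sigma$ closed, such that:
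\begin{enumerate}
\item[(i)] $p^{-1}(\Sigma\times B)$ is identified with $N\times B$, and there $p(x,b)=(p_0(x),b)$ for a submersion $p_0:N\to\Sigma$;
\item[(ii)] for $|b|<7$, the subbundles $T\Sigma$ and $TB$ are $\sigma$-orthogonal, and $\sigma$ restricts to $\sigma_B$ on $TB$.
\end{enumerate}
An inequality such as $|b|<7$ denotes the corresponding subset of $\Sigma\times B$ or of $N\times B$. We write $\cV=\ker dp$, and we use the same notation for objects on $W$ and for their pull-backs to $P$.

Choose an immersion $E:W\to\fe$, and a map $\beta:W\to\fb$ which equals $b$ for $|b|\leq7$. Let $\eta$ be a function of $b$ which is $0$ for $|b|\leq5$ and $1$ for $|b|\geq6$, and extend it by $1$ to $W$. Put
\begin{equation}\label{eq-omega}
\Omega=(\beta,\eta E):W\to\ft .
\end{equation}
The rank of $d\Omega$ is not constant, but $d\Omega$ factors through an injective bundle map. Indeed, define $J:TW\to\ft$ and $D:TW\to TW$ as follows. Outside $\{|b|\leq6\}$, put $J=d\Omega$ and $D=\mathrm{id}$. For $|b|<7$ and $(v,u)\in T\Sigma\oplus TB$, put
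\begin{equation}\label{eq-J}
J(v,u)=\big(u,\ dE(v)+\eta\,dE(u)+d\eta(u)E\big),\qquad D(v,u)=(\eta v,u).
\end{equation}
The two definitions agree for $6<|b|<7$. Since $dE$ is injective, so is $J$. By \eqref{eq-J} and (ii),
\begin{equation}\label{eq-factor}
d\Omega=J\circ D,\qquad\mbox{and}\qquad\sigma(D\,\cdot\,,\cdot)\ \mbox{is skew.}
\end{equation}

Let $L\subset W\times\ft$ be the image of $J$, and let $\lambda:\ft\to TW$ be the orthogonal projection onto $L$ followed by $J^{-1}$. Choose a symmetric form $\rho$ on the bundle $W\times\ft$ whose kernel is exactly $L$. Choose also a symmetric form $\kappa$ on $TP$ which is nondegenerate on $\cV$ and satisfies $\kappa(TB,\cdot)=0$ for $|b|<5$. On $TP\oplus\ft$, define
\begin{equation}\label{eq-outer}
q^{\mathrm{out}}\big((w,\xi),(w',\xi')\big)=\kappa(w,w')+\sigma(\lambda\xi,dp\,w')+\sigma(\lambda\xi',dp\,w)+\rho(\xi,\xi').
\end{equation}

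\begin{lemma}\label{lem-outer}
The form $q^{\mathrm{out}}$ is nondegenerate, and $X_\Omega$ is a Killing field of the associated metric on $P\times K$. For $|b|<5$, we have $q^{\mathrm{out}}=q_B\oplus s^1_b$, where $s^1_b$ is a nondegenerate form on $TN\oplus\fe$.
\end{lemma}
\begin{proof}
Let $(w,\xi)$ be in the kernel. Pairing it with $L$ gives $dp\,w=0$, because $\lambda(L)=TW$. Pairing it with $\cV$ then gives $w=0$. Pairing it with $\ft$ gives $\xi\in L$. Finally, pairing it with $TP$ gives $\lambda\xi=0$, so $\xi=0$.

For $z=(w,\xi)$, we have $Az=(0,JD\,dp\,w)$, which lies in $L$. Therefore $q^{\mathrm{out}}(Az,z')=\sigma(D\,dp\,w,dp\,w')$. This is skew by \eqref{eq-factor}, and Lemma \ref{lem-killing} applies.

For $|b|<5$, we have $L=\fb\oplus L_b$, where $L_b=dE(T\Sigma)$. The map $\lambda$ sends $\fb$ identically onto $TB$ and sends $\fe$ onto $T\Sigma$. Also, $\fb$ lies in the kernel of $\rho$, and $TB$ lies in the kernel of $\kappa$. Together with (ii), this gives the splitting, where $s^1_b$ is the restriction of \eqref{eq-outer} to $TN\oplus\fe$.
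\end{proof}

The next result joins the two metrics.

\begin{proposition}\label{prop-gluing}
Suppose that there is a smooth family $s_b$, $|b|<5$, of nondegenerate symmetric forms on $TN\oplus\fe$, with $s_b=g_N\oplus e$ for $|b|\leq3$ and $s_b=s^1_b$ for $|b|\geq4$. Then
\[
q=\left\{\begin{array}{ll}
q^{\mathrm{in}} & \mbox{on } U_1=\{|b|<3\},\\
q_B\oplus s_b & \mbox{on } U_2=\{2<|b|<5\},\\
q^{\mathrm{out}} & \mbox{on } U_3=P\setminus\{|b|\leq4\}
\end{array}\right.
\]
defines a metric $g_q$ on $P\times K$, for which $X=\chi Y+X_\Omega$ is a Killing field.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem-inner} and \ref{lem-outer}, the three forms agree on the overlaps, and $X$ is a Killing field over $U_1$ and $U_3$. Over $U_2$, we have $X=X_\Omega$ with $\Omega=(b,0)$. Hence $q(Az,z')=\sigma_B(u,u')$, whatever $s_b$ is.
\end{proof}

\section{Simply connected fillings}\label{fillings}

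We now construct fillings for which $P$ is simply connected. The first step is standard surgery.

\begin{lemma}\label{lem-surgery}
Let $N$ be a closed orientable manifold and let $\zeta_0$ be an orientable vector bundle over $N$. There is a closed simply connected manifold $W_0$ which contains $N\times\R^4$ as an open subset and to which $\zeta_0$ extends. If $N$ is stably almost complex, then so is $W_0$.
\end{lemma}
\begin{proof}
In the product of $N$ with a hemisphere of $S^4$, choose disjoint embedded circles whose classes normally generate $\pi_1(N)$. Their normal bundles are trivial, by orientability. Attach $2$-handles to $N\times S^4\times[0,1]$ along these circles at level $1$, and let $W_0$ be the new boundary component of the resulting cobordism $C$. The manifold $W_0$ is simply connected, since its dimension is at least four. It contains the product of $N$ with the opposite open hemisphere.

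Up to homotopy, $C$ is $N\times S^4$ with $2$-cells attached. The bundle $\zeta_0$ extends over these cells because it is trivial over circles. A complex structure on the stable tangent bundle extends over them because $\mathrm{SO}(2n)/\mathrm{U}(n)$ is simply connected. Now restrict both to $W_0$.
\end{proof}

The splitting required in (ii) can be arranged after stabilization.

\begin{lemma}\label{lem-stable}
Let $W_0$ be a closed stably almost complex manifold which contains $N\times B$ as an open subset. For a suitable $K'=\SU(2)^j$, the identity map of $W=W_0\times K'$ underlies a filling of $N'=N\times K'$, with $\Sigma=N'$.
\end{lemma}
\begin{proof}
Choose $j$ such that $TW_0\oplus\R^{3j-2l}$ has a nondegenerate skew form $\sigma'$. Trivialize $TK'$, and write
\[
TW=(TW_0\oplus\R^{3j-2l})\oplus\R^{2l},
\]
with the form $\sigma'\oplus\sigma_B$. Over $N'\times B$, the bundle $TW$ contains two copies of $\R^{2l}$, namely $TB$ and the last summand. Let $R$ be the automorphism of $TW$ which rotates the first copy towards the second, by an angle equal to $\pi/2$ for $|b|\leq7$ and to $0$ for $|b|\geq8$, and which is the identity on $TN\oplus\R^{3j-2l}$. For $|b|\leq7$, it sends $TB$ identically onto the last summand, and it sends $TN'$ onto $TW_0\oplus\R^{3j-2l}$. So $\sigma=R^*(\sigma'\oplus\sigma_B)$ satisfies (ii).
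\end{proof}

To obtain a small index, we need a filling with a four-dimensional base. Let $\Gamma\subset\SL(2,\R)$ be a lift of a Fuchsian group which uniformizes a closed surface $\Sigma$ of genus two. Then $\Gamma\backslash\SL(2,\R)$ is a principal $\mathrm{SO}(2)$-bundle over $\Sigma$. It is a fibrewise double covering of the unit tangent bundle, so its Euler number is $\pm1$. The construction of $\sigma$ below is a case of the adjunction criterion of Bohr \cite{bohr}.

\begin{lemma}\label{lem-hopf}
The product $p:S^3\times S^3\to S^2\times S^2$ of two Hopf fibrations underlies a filling of $N=(\Gamma\backslash\SL(2,\R))\times S^1$, with $B=\R^2$. The identification in (i) is an isomorphism of principal $T^2$-bundles.
\end{lemma}
\begin{proof}
Embed $\Sigma$ in $W=S^2\times S^2$ by adding two small handles to $S^2\times\{\mathrm{pt}\}$. Its self-intersection is zero, so it has a tubular neighborhood $\Sigma\times B$. The two Hopf bundles have Euler numbers $\pm1$ and $0$ on $\Sigma$. After reversing the action of $\mathrm{SO}(2)$ if necessary, this gives (i).

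Let $\sigma_0$ be the standard symplectic form of $W$. Orient $\Sigma$ so that $c_1(\sigma_0)[\Sigma]=-2$, and choose the product structure so that $\Sigma\times B$ has the orientation of $W$. Let $\sigma_1$ be the sum of $\sigma_B$ and a positive area form of $\Sigma$. Then $c_1(\sigma_1)[\Sigma]=-2$ as well, since this is the Euler characteristic of $\Sigma$.

The bundle of $2$-forms with positive square deformation retracts onto the unit sphere bundle of $\Lambda^+$, the bundle of self-dual forms of a Riemannian metric. The orthogonal complement in $\Lambda^+$ of a unit section is the anticanonical bundle of the corresponding almost complex structure, so its Euler class is $c_1$. Since $c_1[\Sigma]$ is even, the oriented rank three bundle $\Lambda^+|_\Sigma$ is trivial. Its unit sections are then maps $\Sigma\to S^2$, and $c_1[\Sigma]$ is twice the degree. By Hopf's theorem, $\sigma_0$ and $\sigma_1$ are homotopic over $\Sigma$ through nondegenerate forms. By homotopy extension, there is a nondegenerate form $\sigma$ on $W$ which equals $\sigma_1$ for $|b|\leq7$.
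\end{proof}

\section{Extension of flows}\label{extension}

We can now embed arbitrary flows in simply connected manifolds, first for metrics and then for connections.

\begin{theorem}\label{theo-extension}
Let $(N,g_N)$ be a closed, stably almost complex and time-orientable pseudo-Riemannian manifold, and let $Y$ be a Killing field of $N$. There are a closed simply connected pseudo-Riemannian manifold $M$ and a Killing field $X$ of $M$ with the following property. An invariant open subset of $M$ is isometric to a product $N\times F$, and on it $X=Y+Z$, where $Z$ is a Killing field of $F$ which has a zero. In particular, $N$ embeds isometrically in $M$ as a totally geodesic submanifold on which $X=Y$.

If $T^+N$ and $T^-N$ are stably trivial, one can take $M=\SU(2)^r$ for any sufficiently large $r$.
\end{theorem}
\begin{proof}
Both $TN$ and $T^-N$ are orientable, so there is an orientable bundle $\zeta_0$ such that $T^+N\oplus\zeta_0$ is trivial. Let $W_0$ be given by Lemma \ref{lem-surgery}, and let $\zeta$ be an extension of $\zeta_0$. In the stably trivial case, we take instead $W_0=\SU(2)^i$ with $i$ large and $3i-\dim N$ even, and we take $\zeta$ trivial. In that case $N$ embeds with trivial normal bundle in a ball of $W_0$.

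Lemma \ref{lem-stable} gives a filling of $N'=N\times K'$, with $P=W=W_0\times K'$. We give $N'$ the product of $g_N$ and a Riemannian metric on $K'$, and we write $T^\pm=T^\pm N'$. The bundle $T^+\oplus\zeta$ is trivial over $N'$. Take
\[
\fe=\R^{d_1}\oplus\R^{d_2}\oplus\R^{d_3},
\]
where $E$ has values in $\R^{d_1}$, the bundle $\zeta$ is a subbundle of $W\times\R^{d_2}$, and $d_3>\dim N'$ is arbitrary. Then $\zeta$ is orthogonal to $L$. Let $\nu$ be the orthogonal complement of $L\oplus\zeta$ in $\ft$. Let $\rho$ be the direct sum of the zero form on $L$, the Euclidean form on $\nu$, and minus the Euclidean form on $\zeta$. Since $\cV=0$, we can take $\kappa=0$.

We claim that $s^1_0$ is homotopic, through nondegenerate forms, to $g_{N'}\oplus e$ for some constant form $e$. Under $s^1_0$, the subbundles $TN'$ and $L_0=dE(TN')$ are isotropic and dual to each other. Both are orthogonal to $\nu\oplus\zeta$. Write $L_0=L^+\oplus L^-$, where $L^\pm$ is the annihilator of $T^\pm$. Then
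\[
s^1_0\geq0\ \mbox{ on }\ T^+\oplus L^+\oplus\nu,\qquad s^1_0\leq0\ \mbox{ on }\ T^-\oplus L^-\oplus\zeta .
\]
Choose a form $e'$ on $N'\times\fe$ which is positive definite on $L^+\oplus\nu$ and negative definite on $L^-\oplus\zeta$. By Lemma \ref{lem-segment}, $s^1_0$ is homotopic to $g_{N'}\oplus e'$. Now $L^-$ is dual to $T^+$, so $L^-\oplus\zeta$ is trivial. Its codimension in $\fe$ is at least $d_3$. Lemma \ref{lem-constant} proves the claim.

As $|b|$ goes from $3$ to $4$, run this homotopy from $g_{N'}\oplus e$ to $s^1_0$, and then the homotopy $s^1_{tb}$, $0\leq t\leq1$. After reparametrization, we get a smooth family $s_b$ as in Proposition \ref{prop-gluing}. Hence $X=\chi Y+X_\Omega$ is a Killing field of a metric on the simply connected manifold $M=W_0\times K'\times K$. By Lemma \ref{lem-inner}, the set $\{|b|<1\}$ has the required form, with $F=K'\times\{|b|<1\}\times K$ and $Z=X_\Omega$. This field vanishes at $b=0$. Since $d_3$ can be any large integer, the last assertion also follows.
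\end{proof}

The classical examples satisfy the stronger hypothesis.

\begin{corollary}\label{cor-homogeneous}
For all sufficiently large $r$, each of the following systems is the restriction of a Killing flow of a metric on $\SU(2)^r$, or of its time-one map, to an invariant submanifold:
\begin{enumerate}
\item[(a)] any one-parameter flow on a compact quotient $\Gamma\backslash G$, where $G$ is a connected semisimple Lie group and $\Gamma$ is discrete;
\item[(b)] any automorphism of a torus.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a), use the Killing form, for which $T^\pm N$ are spanned by left invariant fields. In (b), we can replace the matrix $\alpha$ by $\alpha\oplus\alpha$ and so assume that $\det\alpha=1$. The automorphism $\alpha\oplus(\alpha^{\top})^{-1}$ preserves the flat metric given by the duality pairing. Let $N$ be its mapping torus, with the suspension flow and the sum of this metric and $dt^2$. Then $TN=U\oplus U^*\oplus\R$, where $U$ is pulled back from an orientable bundle over the circle. Hence $T^-N\simeq U$ and $T^+N\simeq U\oplus\R$ are trivial.
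\end{proof}

For connections there is no nondegeneracy to preserve, and invariant connections can be patched with invariant partitions of unity. This removes all hypotheses.

\begin{theorem}\label{theo-affine}
Let $f$ be an affine transformation of a closed manifold $N_0$ with a torsion-free connection. There is a closed simply connected manifold $M$, with a torsion-free connection and an affine vector field $X$, such that $N_0$ embeds in $M$ as a totally geodesic submanifold with its given connection, and the time-one map of $X$ restricts to $f$ on $N_0$.
\end{theorem}
\begin{proof}
Let $N$ be the mapping torus of $f$, with the locally product connection and the suspension field $Y$. If $N$ is not orientable, we replace it by $(\widehat N\times S^1)/\pm$, where $\widehat N$ is the orientation covering and the involution acts on the flat circle by a reflection. This manifold is orientable, and it contains $N$ as a totally geodesic submanifold. In both cases $TN=\mathcal U\oplus\R Y$, and $N$ is locally the affine product of a leaf of $\mathcal U$ with an orbit of $Y$.

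Let $W\supset N\times B$ be given by Lemma \ref{lem-surgery}. Define $\Omega$, $J$ and $D$ by \eqref{eq-omega} and \eqref{eq-J}, with $\Sigma=N$. These formulas do not involve $\sigma$. Put $M=W\times K$ and $X=\chi Y+X_\Omega$.

We use the following computation. Let $X=\sum f_iZ_i$ and $A=\sum df_i\otimes Z_i$. Suppose that a connection $\nabla$ on $TM$, possibly with torsion and with curvature $R^\nabla$, satisfies
\begin{equation}\label{eq-basic}
\nabla_{Z_i}=\cL_{Z_i}\qquad\mbox{and}\qquad R^\nabla(Z_i,\cdot)=0 .
\end{equation}
Then $\cL_X=\nabla_X-A$ on vector fields, and hence $\cL_X\nabla=\nabla A$. If $S$ is a $1$-form with values in $\mathrm{End}(TM)$ which is invariant under the $Z_i$, then $\nabla_XS=0$. It follows that
\begin{equation}\label{eq-connection}
\big(\cL_X(\nabla+S)\big)(z)=\nabla_zA+S(Az)-[A,S(z)] .
\end{equation}
On $\fm$ we always use a connection pulled back from $K/T$.

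Over $\{|b|<3\}$, use the given connection on $\mathcal U$. On $\R Y\oplus TB\oplus\ft$, declare parallel the field $Y$, the elements of $\fe$, and the fields $u$ and $Au=d\chi(u)Y+u$ for constant $u\in TB$, where the last term is taken in $\fb$. Then \eqref{eq-basic} holds for $Y$ and $\ft$, and $\nabla A=0$. So this connection is invariant under $X$. For $|b|<1$, it is the product of the connection of $N$ and a connection on $B\times K$.

Outside $\{|b|\leq2\}$, we have $X=X_\Omega$ and $A=JD$. Choose a connection on the bundle $TW$ which preserves $TN\oplus TB$ near $\{|b|\leq6\}$. Carry it to $L$ by $J$, and extend it to $W\times\ft$ by any connection on $L^\perp$. Let $\nabla$ be the pull-back to $M$ of the resulting connection on $TW\oplus\ft$. It satisfies \eqref{eq-basic} for $\ft$, and $J$ is parallel. By \eqref{eq-J},
\[
\nabla_zA=d\eta(u)A_1,
\]
where $u$ is the $TB$-component of $z$, and $A_1$ equals $J$ on $TN$ and zero on the other summands. Put $S(z)=-d\eta(\xi)A_1$, where $\xi$ is the $\fb$-component of $z$. This tensor is supported in $\{5\leq|b|\leq6\}$. There the $\fb$-component of $Az$ is $u$, and $AA_1=A_1A=0$. So the right side of \eqref{eq-connection} vanishes.

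We patch the two invariant connections with a partition of unity depending only on $b$, which is invariant under $X$, and we take the torsion-free part. For $|b|<1$ the result is still a product with the connection of $N$. Finally, $X=Y$ on $N\times\{0\}\times\{1\}$.
\end{proof}

\section{Entropy}\label{entropy}

We now compare analytic and smooth metrics. The analytic statement is a consequence of Gromov's results, and we claim no novelty for it. The derivation below uses the method of \cite{caldas-patrao,patrao-lie}, in which Li--Yorke pairs are excluded first on a base and then in its fibres.

\begin{proposition}\label{prop-analytic}
Every isometry $f$ of a closed, simply connected, real analytic pseudo-Riemannian manifold has zero topological entropy.
\end{proposition}
\begin{proof}
By Section 3 of \cite{gromov}, the orbits of the isometry group $G$ are locally closed and its stabilizers have finitely many components. So an ergodic $f$-invariant probability is carried by one orbit $G/S$, and it lifts to an invariant probability on the finite covering $G/S_0$, where $S_0$ is the identity component of $S$. Call a pair of distinct points \emph{Li--Yorke} if it is recurrent under $f\times f$ and its forward orbit accumulates at a point of the diagonal. A homeomorphism of a locally compact separable metric space without such pairs has zero entropy for every invariant probability (see \cite{bgkm}, Proposition 6 of \cite{caldas-patrao}, and \cite{patrao-var}). It is thus enough to exclude these pairs in $G/S_0$.

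The map $xS_0\mapsto\mathrm{Ad}(x)\mathfrak s$ is equivariant and takes values in a Grassmannian, hence in a projective space. On its recurrent set, a projective transformation agrees with its elliptic Jordan component \cite{fps}, which is an isometry of some Riemannian metric. So the two points of a Li--Yorke pair have the same image. They are then of the form $xS_0$ and $xnS_0$, with $n$ normalizing $S_0$. Right multiplication by $n$ is continuous on $G/S_0$ and commutes with $f$. Therefore it fixes the point at which both orbits accumulate. This forces $n\in S_0$, a contradiction.
\end{proof}

We come to our main result.

\begin{theorem}\label{theo-main}
The manifold $\SU(2)^9$ carries a $C^\infty$ metric of index four with a Killing field whose time-one map $f$ satisfies
\[
h(f)=1\qquad\mbox{and}\qquad h_{\mathrm{vol}}(f)>0 .
\]
\end{theorem}
\begin{proof}
We use the filling of Lemma \ref{lem-hopf}. On $\Gamma\backslash\SL(2,\R)$, take the metric defined by the $\mathrm{Ad}$-invariant quadratic form $\det$ on $\mathfrak{sl}(2,\R)$. Let $g_N$ be its product with the standard metric of $S^1$. The left invariant field $Y=\mathrm{diag}(1/2,-1/2)$ is a Killing field. Its flow double covers the geodesic flow of $\Sigma$ and is trivial on $S^1$. Hence $\varphi_t$ has entropy $|t|$, both topologically and for the volume.

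The metric $g_N$ is invariant under the structure group $T^2$. The two generators $Z_1,Z_2$ of this group are orthonormal and positive. The orthogonal complement $\cH$ of $\cV$ is negative definite, and it is a principal connection on $N\to\Sigma$. Extend this connection to $P=S^3\times S^3$, as a pull-back from $N$ for $|b|\leq5$. Let $\alpha_1,\alpha_2$ be the components of its connection form, and put $\kappa=\alpha_1^2+\alpha_2^2$.

Let $E$ be an embedding of $S^2\times S^2$ in $\fe=\R^5$, for instance as the boundary of a tubular neighborhood of $S^2$. Then $m=7$ and $P\times K=\SU(2)^9$. Let $e$ be the Euclidean form of $\fe$. Let $\rho$ be the Euclidean form on $L^\perp$, extended by zero on $L$.

The form $g_N\oplus e$ is positive definite on $\cV\oplus\fe$ and negative definite on $\cH$. By \eqref{eq-outer}, the form $s^1_b$ is positive semidefinite on $\cV\oplus\fe$ and zero on $\cH$. Let $c:B\to[0,1]$ be equal to $1$ for $|b|\leq3$ and to $0$ for $|b|\geq4$. By Lemma \ref{lem-segment}, the forms
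\begin{equation}\label{eq-sb}
s_b=c(b)\,(g_N\oplus e)+(1-c(b))\,s^1_b
\end{equation}
are nondegenerate. Proposition \ref{prop-gluing} now gives a metric with Killing field $X=\chi Y+X_\Omega$. The index can be computed at $b=0$, where $g_N$ and $q_B$ each contribute two and the other summands are positive.

On the invariant open set $\{|b|<1\}$, the metric is a product and $f$ has $\varphi_1$ on $N$ as a volume-preserving factor. Since entropy is affine in the measure, $h_{\mathrm{vol}}(f)>0$. Also $h(f)\geq1$, since $f=\varphi_1\times\mathrm{id}$ for $b=0$. Conversely, an ergodic measure is carried either by a set $N\times\{b\}\times K$ or by a set $\{x\}\times K$. On the first, $f$ is the product of $\varphi_{\chi(b)}$ and a translation of $K$. On the second, it is a translation. The variational principle gives $h(f)\leq1$.
\end{proof}

Closed pseudo-Riemannian manifolds may be incomplete, so one could hope to rescue \eqref{eq-zero} by assuming completeness. Our last result rules this out.

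\begin{proposition}\label{prop-complete}
The metric constructed in Theorem \ref{theo-main} is geodesically complete.
\end{proposition}
\begin{proof}
Let $\gamma:[0,t_0)\to P\times K$ be a geodesic with $t_0<\infty$. It suffices to show that its momentum $g_q(\gamma',\cdot)$ is bounded. The restriction $\mu=(\mu_\fb,\mu_\fe)$ of the momentum to $\ft$ is constant. The Hamiltonian is the sum of $H=\frac12q^*(\,\cdot\,,\mu)$, a function on $T^*P$, and half the squared norm of the $\fm$-component. Here $q^*$ is the dual form of $q$. The second term is conserved, and the $T^*P$-component of the momentum follows the flow of $H$. We must bound this component.

Suppose that $|b|<5$, and let $\xi\in\fb$ be the vector $b$ rotated by a right angle. Since $\chi$ is radial, $d\chi(\xi)=0$. Hence
\[
\mu(\xi)=g_q(\gamma',\xi)=\sigma_B(\xi,b')=\pm\langle b,b'\rangle .
\]
So the function $\min(|b|^2,25)$, extended by $25$ to $P$, is Lipschitz along $\gamma$, and it has a limit at $t_0$. Consequently a final segment of $\gamma$ lies over a compact subset of one of the sets $U_1,U_2,U_3$. Over $N\times B$, we write the $T^*P$-component as $(a,y)\in T^*N\oplus B^*$. We denote by $\iota:B^*\to B$ the isomorphism given by $\sigma_B(\xi,\iota\omega)=\omega(\xi)$.

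Over $U_1$, formula \eqref{eq-inner} gives, up to a constant,
\[
H=\tfrac12g_N^*(a,a)+y\big(\iota(\mu_\fb+a(Y)\,d\chi)\big).
\]
The quantity $a(Y)$ is conserved. So $y$ satisfies a linear differential equation with bounded coefficients, and it is bounded. If $Z$ is a left invariant field on $N$, then $Z$ is a Killing field, so $a(Z)$ Poisson commutes with $g_N^*$. Its derivative is therefore $\pm y(\iota\,d\chi)\,a([Y,Z])$. This is again a linear system with bounded coefficients, so $a$ is bounded.

Over $U_3$, the part of $H$ which is quadratic in the momentum $a\in T^*P$ is $\frac12(a(Z_1)^2+a(Z_2)^2)$. Indeed, as in the proof of Lemma \ref{lem-outer}, the vector dual to $(a,0)$ lies in $\cV\oplus L$, and its $\cV$-component is $\kappa$-dual to $a|_\cV$. Let $R$ be the dual of the product of the round metrics on $S^3\times S^3$. It Poisson commutes with $a(Z_1)$ and $a(Z_2)$, so $\{R,H\}$ has degree at most two in $a$. Thus $|R'|\leq C(1+R)$, and $R$ is bounded.

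Over $U_2$, we have $H=y(\iota\mu_\fb)+\frac12s_b^*(a,\mu_\fe)$, so $b'$ is constant. For the form \eqref{eq-sb}, the subbundles $\cV$, $L_b^\perp$ and $\cH\oplus L_b$ are mutually orthogonal. In orthonormal frames of $-g_N|_\cH$ and $e|_{L_b}$, its matrix on $\cH\oplus L_b$ is
\[
\begin{pmatrix}-cI&(1-c)\Lambda\\(1-c)\Lambda^{\top}&cI\end{pmatrix},
\]
where $c=c(b)$, and $\Lambda$ is invertible and invariant under $T^2$. The upper left block of the inverse is $-c\,(c^2I+(1-c)^2\Lambda\Lambda^{\top})^{-1}$. So the part of $2H$ which is quadratic in $a$ is
\[
Q_b=a(Z_1)^2+a(Z_2)^2-c(b)\Phi_b(a|_\cH),
\]
where $\Phi_b$ is a smooth family of positive definite $T^2$-invariant quadratic forms. The positive definite form $R_b=a(Z_1)^2+a(Z_2)^2+\Phi_b(a|_\cH)$ Poisson commutes with $Q_b$ on $T^*N$. Since $b'$ is constant, the function $R=R_{b(t)}(a(t))$ again satisfies $|R'|\leq C(1+R)$. Hence $a$ is bounded. Then $y'=-\partial H/\partial b$ is bounded, and so is $y$.
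\end{proof}

\end{document}
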